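\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\kS}{\mathfrak S}
\newcommand{\sG}{\mathscr G}
\newcommand{\sM}{\mathscr M}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title[The Jacobian Kummer fourfold as a covering of $\IP^4$]{On the
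degree 15 model of the generalised Kummer fourfold of a genus two Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Boissi\`ere, Nieper-Wi{\ss}kirchen
and Sankaran: the generalised Kummer fourfold of a genus two Jacobian is
birational to a $15$-sheeted covering of $\IP^4$, branched along the dual
of the tricanonical curve. We show that the covering is irreducible and
normal by looking at it over two open subsets of $\IP^4$, without computing
any local equations. The same argument works in higher dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:introduction}

The generalised Kummer variety $\Kum^n(A)$ of an abelian surface $A$ is the
fibre over $0$ of the summation map $\Hilb^{n+1}(A)\to A$.
Beauville~\cite{Beauville} introduced it and showed that it is an
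irreducible holomorphic symplectic manifold of dimension $2n$. Explicit
models of these manifolds are a first step towards parametrising their
polarised deformations.

Several models are known when $n=2$ and $A$ is the Jacobian of a curve.
Benedetti, Manivel and Tanturri~\cite{BMT} obtained one from the geometry of
the Coble cubic, and Agostini, Beri, F.~Giovenzana and R\'{\i}os
Ortiz~\cite{ABGRO} found a duality between two models in~$\IP^8$. More
recently, F.~Giovenzana, Rojas and Song~\cite{GRS} constructed a locally
complete family of fourfolds of Kummer type. Our subject is the model of
Boissi\`ere, Nieper-Wi{\ss}kirchen and Sankaran, and our aim is to simplify
the proof of their main theorem~\cite[Theorem~1.1]{BNS}:

\begin{theorem}[Corollary~\ref{cor:main}]\label{th:main}
For every smooth projective curve $C$ of genus two, the following hold.
\begin{enumerate}
\item The linear system of cubics defines an embedding
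$C\hookrightarrow(\IP^4)^\vee$.
\item The dual variety $C^\ast\subset\IP^4$ is an irreducible hypersurface
of degree $14$.
\item There is a covering $\psi\colon\sG_C\to\IP^4$ of degree $15$, with
branch locus $C^\ast$, such that $\sG_C$ is birational to $\Kum^2(\Jac(C))$.
\end{enumerate}
\end{theorem}

We use the same variety $\sG_C$ as~\cite{BNS}. It is the quotient by $\kS_3$
of the scheme $X$ of triples of effective divisors of degree two whose sum
is tricanonical. The main point is to show that $X$ is irreducible and
normal. In~\cite{BNS}, which contains the only earlier proof that we know,
this is done by writing equations for $X$ in blowup coordinates, identifying
its singularities as quadric cones and appealing to Zariski's Main Theorem.

We observe that there is no need to look at the singularities. Away from
$C^\ast$, the scheme $X$ is \'etale over $\IP^4$. Away from a certain
hyperplane $\Pi$, it is an open subset of $\Jac(C)^2$. These two facts are
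needed in any case, since the first gives the degree and the second gives
the birational map. But they also show that $X$ is smooth except over
$C^\ast\cap\Pi$, which has codimension two. As $X$ is locally cut out by two
equations in a smooth sixfold, irreducibility and normality follow at once.

We also do without the description of the cubics as a degeneracy locus, the
computation of local degrees and the general formula for the degree of a
dual variety, which are used in~\cite[\S3.3, Lemma~4.3 and
Proposition~5.1]{BNS}. We do keep the count of the points in a fibre
from~\cite[Remark~4.1]{BNS}. The number $14$ comes from the classical
method of applying the Riemann--Hurwitz formula to a pencil, and one
explicit divisor supplies the general position statement that this method
requires.

Since the proof involves no local computation, it extends to higher
dimension.

\begin{proposition}[Proposition~\ref{prop:higher}]
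For $n\geq2$, the variety $\Kum^n(\Jac(C))$ is birational to a covering of
$\IP^{2n}$ of degree $1\cdot3\cdots(2n+1)$, branched along an irreducible
hypersurface of degree $4n+6$.
\end{proposition}

We work over $\IC$. Varieties are reduced and irreducible, and fibres and
preimages carry their scheme structure. As in~\cite[\S4.1]{BNS}, the word
\emph{covering} means that the morphism is finite and surjective and that
its source and target are normal projective varieties. The \emph{branch
locus} is the image of the support of the sheaf of relative differentials,
that is, the set of points whose fibre is nonreduced.

In~\S\ref{s:curve} we state the classical facts that we use. We construct
the covering in~\S\ref{s:covering} and determine its branch locus
in~\S\ref{s:branch}, which completes the proof of Theorem~\ref{th:main}.
Appendix~\ref{app:complements} is not needed for that proof. It treats
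higher dimension and the Galois closure, and it corrects a statement
of~\cite{BNS} on the singularities of $\sG_C$. We do not revisit the results
of~\cite{BNS} on the Gorenstein property or on contracted divisors.

\section{The curve and its Jacobian}\label{s:curve}

Let $C$ be a smooth projective curve of genus two, $K$ a canonical divisor
and $J\coloneqq\Jac(C)=\Pic^0(C)$. The members of $|K|$ are the fibres of
the hyperelliptic double covering $\pi\colon C\to\IP^1$.

\subsection{Classical facts}\label{ss:facts}

For $m\geq1$, consider the Abel--Jacobi map
\[
\AJ_{2m}\colon\Sym^{2m}(C)\to J,\qquad D\mapsto\cO_C(D-mK),
\]
and let $J^m_0\cong J^{m-1}$ be the kernel of the sum $J^m\to J$. Besides
the Riemann--Roch and Riemann--Hurwitz formulae, we use the following.
\begin{enumerate}
\item[(F1)] The map $\AJ_2$ is the blowup of $0\in J$, with exceptional
curve $|K|$ (see~\cite[Lecture~III]{Mumford}). In particular it induces an
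isomorphism $\Sym^2(C)\setminus|K|\cong J\setminus\{0\}$.
\item[(F2)] For $m\geq2$, the map $\AJ_{2m}$ is a projective bundle, and its
fibre over $0$ is $|mK|\cong\IP^{2m-2}$ (see~\cite{Mattuck}).
\item[(F3)] The Hilbert--Chow morphism $\Kum^n(J)\to J^{n+1}_0/\kS_{n+1}$ is
birational (see~\cite[\S7]{Beauville}).
\item[(F4)] A local complete intersection in a smooth variety is normal if
it is regular in codimension one
(see~\cite[Proposition~II.8.23]{Hartshorne}).
\end{enumerate}

\subsection{Two loci in the linear system of cubics}\label{ss:cubics}

Write $C$ as $z^2=f(x,y)$ in the weighted plane $\IP(1,1,3)$, where $f$ is a
sextic form with distinct roots. Here $x,y$ is a basis of $\HH^0(C,K)$ and
$z\in\HH^0(C,3K)$. By Riemann--Roch, $h^0(2K)=3$ and $h^0(3K)=5$. Since $f$
is not a square, $z$ is not a cubic form in $x,y$, and so
\[
\HH^0(C,2K)=\langle x^2,xy,y^2\rangle,\qquad
\HH^0(C,3K)=\langle x^3,x^2y,xy^2,y^3,z\rangle.
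\]
Thus the linear system of cubics is $|3K|$, and we denote it by $\IP^4$. Its
degree is $6\geq2g(C)+1$, so it is very
ample~\cite[Corollary~IV.3.2]{Hartshorne} and embeds $C$ in $(\IP^4)^\vee$.
The hyperplane corresponding to $D\in\IP^4$ contains the tangent line at
$p\in C$ if and only if $D\geq2p$. The dual variety is therefore the closed
set
\begin{equation}\label{eq:dual}
C^\ast=\{D\in\IP^4\mid D\text{ is nonreduced}\}.
\end{equation}

Let $\Pi\subset\IP^4$ be the hyperplane of cubics that do not involve $z$.
Its points are the sums of three fibres of $\pi$.

\begin{lemma}\label{lem:Pi}
Every $D\in\IP^4$ that contains a member of $|K|$ lies in $\Pi$. Moreover
$\dim(C^\ast\cap\Pi)\leq2$.
\end{lemma}

\begin{proof}
Removing a member of $|K|$ from $D$ leaves a member of $|2K|$. This is given
by a quadratic form in $x,y$, so it is a sum of two fibres of $\pi$, and
$D\in\Pi$. A sum of three distinct unramified fibres is reduced, so
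$C^\ast\cap\Pi$ is a proper closed subset of $\Pi\cong\IP^3$.
\end{proof}

\section{The degree 15 covering}\label{s:covering}

\subsection{The model}\label{ss:model}

Addition of divisors is a finite surjective morphism
\[
\Sigma\colon\Sym^2(C)^3\to\Sym^6(C),\qquad(D_1,D_2,D_3)\mapsto D_1+D_2+D_3,
\]
and it is invariant under the group $\kS_3$ that permutes the factors.

\begin{definition}
We put $X\coloneqq\Sigma^{-1}(\IP^4)$ and $\sG_C\coloneqq X/\kS_3$. We write
$\rho\colon X\to\IP^4$ and $\psi\colon\sG_C\to\IP^4$ for the finite
surjective morphisms induced by $\Sigma$.
\end{definition}

By (F2), the scheme $X$ is the fibre over $0$ of $\AJ_6\circ\Sigma$, which
is the morphism
\begin{equation}\label{eq:sum}
\Sym^2(C)^3\to J,\qquad
(D_1,D_2,D_3)\mapsto\AJ_2(D_1)+\AJ_2(D_2)+\AJ_2(D_3).
\end{equation}
In characteristic zero, quotients by finite groups commute with base change.
So $\sG_C$ is the preimage of $\IP^4$ in $\Sym^3(\Sym^2(C))$. By (F1) it is
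also the fibre over $0$ of $\Sym^3(\Bl_0J)\to J$, which is how it is defined
in~\cite[Definition~2.1]{BNS}.

\subsection{The model over two open subsets}\label{ss:two}

\begin{lemma}\label{lem:two}\leavevmode
\begin{enumerate}
\item\label{it:etale} Over $\IP^4\setminus C^\ast$, the morphisms $\rho$ and
$\psi$ are \'etale, of degrees $90$ and $15$.
\item\label{it:open} The scheme
$X^\circ\coloneqq\rho^{-1}(\IP^4\setminus\Pi)$ is $\kS_3$-equivariantly
isomorphic to a nonempty open subset of $J^3_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:etale}) The group $\kS_6$ acts freely on sextuples of distinct
points of $C$. So for any subgroup $\Gamma\subset\kS_6$, the morphism
$C^6/\Gamma\to\Sym^6(C)$ is \'etale of degree $720/|\Gamma|$ over the set of
reduced divisors. Restricting it over $\IP^4$ gives $\rho$ for
$\Gamma=\kS_2^3$, of order $8$, and gives $\psi$ for
$\Gamma=\kS_2^3\rtimes\kS_3$, of order $48$. We conclude by~\eqref{eq:dual}.

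(\ref{it:open}) By (F1) and~\eqref{eq:sum}, applying $\AJ_2$ to each factor
gives an equivariant isomorphism of schemes
\[
X\cap\bigl(\Sym^2(C)\setminus|K|\bigr)^3\;\cong\;
J^3_0\cap\bigl(J\setminus\{0\}\bigr)^3.
\]
By Lemma~\ref{lem:Pi}, $X^\circ$ is an open subset of the left hand side. It
is nonempty because $\rho$ is surjective.
\end{proof}

\begin{proposition}\label{prop:covering}
The scheme $\sG_C$ is a normal projective variety birational to $\Kum^2(J)$,
and $\psi$ is a covering of degree $15$.
\end{proposition}

\begin{proof}
As a fibre of~\eqref{eq:sum}, the scheme $X$ is locally defined by two
equations in a smooth sixfold, so its irreducible components have dimension
at least $4$. Since $\rho$ is finite, each of them has dimension exactly $4$
and maps onto $\IP^4$. Hence $X$ is a local complete intersection, and the
open subset $X^\circ$ meets every component. By
Lemma~\ref{lem:two}(\ref{it:open}), $X^\circ$ is irreducible, so $X$ is
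irreducible.

The two parts of Lemma~\ref{lem:two} show that $X$ is smooth outside
$\rho^{-1}(C^\ast\cap\Pi)$. This set has dimension at most $2$ by
Lemma~\ref{lem:Pi}, so $X$ is normal by (F4).

The quotient $\sG_C=X/\kS_3$ is therefore a normal projective variety. It
shares the dense open subset $X^\circ/\kS_3$ with $J^3_0/\kS_3$, so it is
birational to $\Kum^2(J)$ by (F3). The degree of $\psi$ is given by
Lemma~\ref{lem:two}(\ref{it:etale}).
\end{proof}

\section{The branch locus of the covering}\label{s:branch}

\begin{proposition}\label{prop:branch}
The branch locus of $\psi$ is $C^\ast$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:two}(\ref{it:etale}), the fibres over
$\IP^4\setminus C^\ast$ are reduced of length $15$. The length of
$\psi^{-1}(D)$ is the dimension of the fibre at $D$ of the coherent sheaf
$\psi_\ast\cO_{\sG_C}$, so by upper semicontinuity it is at least $15$ for
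every $D$.

Let $D=p_1+\cdots+p_6\in C^\ast$, with $p_1=p_2$. A point of $\psi^{-1}(D)$
is an unordered triple of effective divisors of degree two with sum $D$, so
it comes from one of the $15$ partitions of $\{1,\ldots,6\}$ into pairs. The
partitions $13|24|56$ and $23|14|56$ give the same point. Hence the fibre
has fewer than $15$ points, and it is nonreduced.
\end{proof}

\begin{proposition}\label{prop:dual}
The set $C^\ast$ is an irreducible hypersurface of degree $14$.
\end{proposition}

\begin{proof}
The hyperplanes containing a given tangent line form a $\IP^2$, so
\[
I\coloneqq\{(p,D)\in C\times\IP^4\mid D\geq2p\}
\]
is a $\IP^2$-bundle over $C$. It maps onto $C^\ast$ with finite fibres, so
$C^\ast$ is irreducible of dimension $3$.

Let $Z\subset C^\ast$ be the closed subset of divisors supported on at most
four points. The sum of a ramified fibre of $\pi$ and two distinct
unramified fibres is supported on exactly five points. So $Z\neq C^\ast$,
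and $\dim Z\leq2$.

A general line $\ell\subset\IP^4$ therefore misses $Z$, and it meets
$C^\ast$ in $\deg C^\ast$ distinct points. Two general members of $|3K|$
are disjoint, so the pencil $\ell$ has no base point, and its members are
the fibres of a morphism $C\to\IP^1$ of degree $6$. Exactly $\deg C^\ast$ of
these fibres have five points, and all the others have six. The
Riemann--Hurwitz formula reads $2=6\cdot(-2)+\deg C^\ast$, so
$\deg C^\ast=14$.
\end{proof}

\begin{corollary}\label{cor:main}
The dual of the curve $C\subset(\IP^4)^\vee$, embedded by cubics, is an
irreducible hypersurface $C^\ast$ of degree $14$. It is the branch locus of
the degree $15$ covering $\psi\colon\sG_C\to\IP^4$, and $\sG_C$ is
birational to $\Kum^2(\Jac(C))$.
\end{corollary}

\begin{proof}
The embedding was obtained in~\S\ref{ss:cubics}. The other assertions are
Propositions~\ref{prop:covering}, \ref{prop:branch} and~\ref{prop:dual}.
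\end{proof}

\appendix

\section{Complements on the covering}\label{app:complements}

\subsection{Higher dimension}

\begin{proposition}\label{prop:higher}
Let $n\geq2$ and embed $C$ by $|(n+1)K|\cong\IP^{2n}$. The dual variety
$C^\ast\subset\IP^{2n}$ is an irreducible hypersurface of degree $4n+6$, and
$\Kum^n(J)$ is birational to a covering of $\IP^{2n}$ of degree
$1\cdot3\cdots(2n+1)$ with branch locus $C^\ast$.
\end{proposition}

\begin{proof}
Take for $\Pi$ the image of the addition map $|K|\times|nK|\to\IP^{2n}$. It
consists of the divisors that contain a member of $|K|$. It is irreducible
of dimension $2n-1$ and contains a reduced divisor, so $C^\ast\cap\Pi$ has
codimension at least two in $\IP^{2n}$. This replaces Lemma~\ref{lem:Pi}.

Let $X$ be the preimage of $\IP^{2n}$ in $\Sym^2(C)^{n+1}$. It is finite
over $\IP^{2n}$ and locally defined by two equations in a smooth variety of
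dimension $2n+2$. The proofs of Lemma~\ref{lem:two} and of
Propositions~\ref{prop:covering} and~\ref{prop:branch} now apply to
$X/\kS_{n+1}$, with $15$ replaced by the number $1\cdot3\cdots(2n+1)$ of
partitions of $2n+2$ elements into pairs.

In the proof of Proposition~\ref{prop:dual}, $I$ becomes a
$\IP^{2n-2}$-bundle and $Z$ becomes the set of divisors supported on at most
$2n$ points. The sum of a ramified fibre and $n$ distinct unramified fibres
lies in $C^\ast\setminus Z$. A general pencil then gives
$2=(2n+2)(-2)+\deg C^\ast$.
\end{proof}

\subsection{The Galois closure}

We return to $n=2$. Let $\sM_C$ be the preimage of $\IP^4$ in $C^6$. The
following statement from~\cite[Proposition~4.5]{BNS} also has a short proof.

\begin{proposition}
The scheme $\sM_C$ is a normal variety and a local complete intersection. It
is the Galois closure of $\psi$, with group $\kS_6$.
\end{proposition}

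\begin{proof}
By (F2), $\sM_C$ is a fibre of the Abel--Jacobi map $C^6\to J$, and it is
finite over $\IP^4$. As in Proposition~\ref{prop:covering}, it is a local
complete intersection of dimension $4$ and each of its components maps onto
$\IP^4$.

The transpose of the differential of $C^6\to J$ at $(p_1,\ldots,p_6)$ is the
evaluation map $\HH^0(C,K)\to\bigoplus_iT^\vee_{p_i}C$. It is injective
unless all the $p_i$ lie in one fibre of $\pi$. So the singular locus of
$\sM_C$ has dimension at most $1$, and $\sM_C$ is normal by (F4). Its
components are therefore disjoint. If $w$ is a Weierstrass point, each
component contains $(w,\ldots,w)$, which is the only point over
$6w\in\IP^4$. Hence $\sM_C$ is irreducible.

Finally, $\kS_6$ acts faithfully on $\sM_C$ with quotient $\IP^4$, and
$\sG_C$ is the quotient by $\kS_2^3\rtimes\kS_3$. This subgroup has order
$48$, so it contains no nontrivial normal subgroup of $\kS_6$.
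\end{proof}

\subsection{The singularities of the model}

\begin{remark}
It is also stated in~\cite[Propositions~2.1 and~4.4]{BNS} that $\sG_C$ is
$\IQ$-factorial with quotient singularities. This is not part of
Theorem~\ref{th:main}, and it does not hold. Take linear analytic
coordinates at $0\in J$ and the chart $(u,v)\mapsto(u,uv)$ of the blowup.
In the product of three such charts, $X$ is given by
\[
u_1+u_2+u_3=0,\qquad u_1v_1+u_2v_2+u_3v_3=0.
\]
The preimage of the prime divisor $F\coloneqq\Sym^3(|K|)\subset\sG_C$ is
supported on $\{u_1=u_2=u_3=0\}$. The smooth analytic threefold
\[
T\coloneqq\{v_1=v_2=v_3,\ u_1+u_2+u_3=0\}\subset X
\]
meets this set in a curve. If a positive multiple of $F$ were Cartier, a
local equation for it would pull back to a holomorphic function on an open
subset of $T$ with nonempty zero set of codimension two, which is
impossible. So $\sG_C$ is not $\IQ$-factorial. A variety with only quotient
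singularities is $\IQ$-factorial~\cite[Proposition~5.15]{KM}, so some
singularities of $\sG_C$ are not quotient singularities.
\end{remark}

\end{document}
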